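# Compiling driven Ising and XY chains with a gate count nearly linear in length plus time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We present a compiler for open Ising and XY chains driven by an arbitrary uniform transverse field. It rewrites $m$ Trotter steps on $N$ spins, exactly, as a circuit of $O(N\log N+m\log^2N)$ gates. The best earlier count known to us is $O(\min\{Nm,N^2\})$. Continuous evolution for a time $T\le N^2$ costs $O(N\log N+T\log^2N)$ gates at inverse-polynomial error. We also prove lower bounds of $\Omega(N+\min\{m,N^2\})$ for exact compilation and $\Omega(N+\min\{T,N^2\})$ at small inverse-polynomial error, which settle both gate complexities up to a factor $\log^2N$. The compiler extends to chains with interacting impurities. Its circuits use gates between distant qubits.

## 1. Motivation and Significance

Driven spin chains are a standard target for digital quantum simulation, and gate count limits how long they can be followed. The MISTIQS package of Powers et al. [1] generates Trotter circuits for open chains in a user-defined field $h(t)$. It includes a compiler for the transverse-field Ising model (TFIM), whose output has $\Theta(Nm)$ gates for $m$ steps on $N$ spins.

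Later work removed the growth with $m$. Bassman Oftelie et al. [2] found circuits of fixed depth, and the algebraic compression of Kökcü, Camps et al. [3] constructs them with $N(N-1)$ CNOTs in $O(N^2m)$ classical operations. With an interacting impurity, the partial compression of [4] leaves a cost per step linear in the bath size. For general chains, Haah et al. [5] use $O(NT\operatorname{polylog}(NT/\varepsilon))$ gates for time $T$ and error $\varepsilon$. All of these counts are at least quadratic in $N$ by the time a signal has crossed the chain. A uniform *ring* is much cheaper, thanks to the fermionic fast Fourier transform [6,7]. An open end, however, couples the momenta, and the eigenmodes of the open chain change with $h(t)$.

Here we show that an open end, or an interacting impurity, costs only $O(\log^2N)$ gates per step. At the crossing time this lowers the count from order $N^2$ to $O(N\log^2N)$. We also show that only logarithmic factors remain to be gained for the TFIM.

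The construction draws on two earlier ideas. The correction for a cut bond is confined to a light cone, as used by Osborne [8] and in [5]. Classical stencil algorithms combine Fourier transforms with recursive boundary corrections [9]. Those algorithms copy and discard data, so they do not directly give quantum circuits. Our contribution is a unitary recursion on nested rings that also admits interactions, together with nearly matching lower bounds.

## 2. Compiler Description

Write $X_j,Y_j,Z_j$ for the Pauli matrices on spin $j$. For $N\ge2$ we consider

$$H(t)=-\sum_{j=1}^{N-1}\big[J_x(t)X_jX_{j+1}+J_y(t)Y_jY_{j+1}\big]-h(t)\sum_{j=1}^NZ_j+\sum_b w_b(t).\tag{1}$$

The last sum runs over $s\ge0$ fixed *impurity bonds* $b=(j,j+1)$. Each $w_b$ is a two-spin term commuting with $Z_jZ_{j+1}$, such as a $ZZ$ interaction or a local $z$ field. After renaming axes, $s=0$ covers every model of [1] with no coupling along the field axis, including the TFIM and the XX chain.

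A *step* consists of three operations, in this order:

1. On each impurity bond, one two-qubit gate commuting with $Z\otimes Z$. These gates may be applied in any order.
2. A coupling layer, $\exp(i\theta\sum X_jX_{j+1})$ or $\exp(i\theta\sum Y_jY_{j+1})$.
3. A field layer, $\exp(i\phi\sum Z_j)$.

The gates and angles may change arbitrarily between steps, so higher-order product formulas are included.

Circuits consist of arbitrary one-qubit gates and CNOTs between any two qubits. Extra qubits start in $|0\rangle$ and are discarded at the end. Error means diamond-norm distance from the target channel on the $N$ spins. Logarithms are to base 2.

**Theorem 1 (Trotter circuits).** Any $m$ steps can be implemented exactly with
$$O\big(N\log N+(s+1)\,m\log^2N\big)$$
gates and fewer than $N$ extra qubits. Computing the circuit takes the same order of arithmetic and elementary-function operations. If $N=2^\nu$, no extra qubits are used. If also $s=0$ and $m$ is a multiple of $N/2$, the circuit has at most $2m(5\nu^2+28\nu)$ CNOTs.

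**Theorem 2 (continuous evolution).** Let $|J_x|+|J_y|\le1$, $T\ge1$, $0<\varepsilon<1/2$ and $\Lambda=\log(T/\varepsilon)$. Evolution under (1) for time $T$ can be implemented to error $\varepsilon$ with the following gate counts.

(a) If $s=0$ and the coefficients are integrable, $O(N\log N+T\log^2N+T\Lambda+\Lambda^2)$ gates suffice. No bound on $h$ or its derivatives is needed.

(b) If all coefficients are efficiently computable, and they and their first derivatives are $O(1)$, then $O(N\log N+(s+1)T\operatorname{polylog}(NT/\varepsilon))$ gates suffice.

**Theorem 3 (lower bounds).** Consider the TFIM, with $J_x=1$, $J_y=0$ and $s=0$, and let $N$ be sufficiently large.

(a) Take $m\ge1$ steps with a common coupling angle $\theta$ and field angles $\phi_1,\dots,\phi_m$. For almost every choice of these angles, an exact circuit needs $\Omega(N+\min\{m,N^2\})$ CNOTs.

(b) For every $T\ge1$ there is a smooth drive of duration at most $T$, with $|h|\le3$ and $|\dot h|\le1$, for which error $N^{-14}$ requires $\Omega(N+\min\{T,N^2\})$ CNOTs.

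Both lower bounds allow any number of extra qubits. Theorems 1 and 2 are proved in this section, and Theorem 3 in the Appendix.

### 2.1. Compiler Architecture

Let $n$ be the least power of two with $n\ge N$, and add $n-N$ qubits to the chain. Define the Majorana operators
$$\gamma_{2j-1}=Z_1\cdots Z_{j-1}X_j,\qquad\gamma_{2j}=Z_1\cdots Z_{j-1}Y_j.$$
With $j'=j+1$,
$$Z_j=-i\gamma_{2j-1}\gamma_{2j},\qquad X_jX_{j'}=-i\gamma_{2j}\gamma_{2j'-1},\qquad Y_jY_{j'}=i\gamma_{2j-1}\gamma_{2j'}.\tag{2}$$
The compiler works with three objects.

**Rings.** Given $S\subseteq\{1,\dots,n\}$, let $j'$ be the cyclic successor of $j$ within $S$. Summing the right-hand sides of (2) over $j\in S$ defines field and coupling layers on the *ring* $S$. The terms within a layer commute, because they involve disjoint pairs of Majoranas.

Let $V_{S,t}$ be the product of the two layers of step $t$ on this ring. For an interval $I$ of steps, put $V_S(I)=\prod_{t\in I}V_{S,t}$. Later factors always stand on the left. We omit the subscript $S$ for the full ring, in which all distances are measured.

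**Marked bonds.** Mark the impurity bonds, the bond $(n,1)$, and the bond $(N,N+1)$ if $N<n$. The last two are the *cuts*. There are $d\le s+2$ marked bonds, and we call their sites *endpoints*.

Let $D_t$ apply the impurity gates of step $t$, followed by the inverses of its coupling gates on the cuts. It is a polynomial in the endpoint Majoranas. The cut gates cancel in $V_tD_t$, so
$$\prod_{t=1}^mV_tD_t=U\otimes U',\tag{3}$$
where $U$ is the target and $U'$ acts on the extra qubits. We will implement (3) up to a global phase.

**Corrections.** For a ring $S$ containing all endpoints, define
$$B_S(I)=V_S(I)^\dagger\prod_{t\in I}V_{S,t}D_t=\prod_{t\in I}V_S(I_{<t})^\dagger D_t\,V_S(I_{<t}),\tag{4}$$
where $I_{<t}$ is the part of $I$ before $t$. If $I$ consists of $I_1$ followed by $I_2$, the first expression gives
$$B_S(I)=V_S(I_1)^\dagger\,B_S(I_2)\,V_S(I_1)\,B_S(I_1).\tag{5}$$

### 2.2. Prerequisites

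We use three published facts.

- **(F1)** Any two-qubit gate can be made with three CNOTs [10].
- **(F2)** A Gaussian unitary, meaning one generated by quadratic Majorana Hamiltonians, on $\ell$ consecutive modes can be made with $O(\ell^2)$ gates, of which at most $\ell(\ell-1)$ are CNOTs [3].
- **(F3)** Suppose a nearest-neighbour chain of $\ell$ qubits has efficiently computable, bounded coefficients with bounded derivatives. Its evolution for time $\tau\ge1$ can be implemented to error $\eta$ with $O(\ell\tau\operatorname{polylog}(\ell\tau/\eta))$ gates [5, Theorem 1].

The next two lemmas are known in substance [6,7]. We prove them to fix the constants. Permutations of qubits are done by relabelling, and every such permutation is undone later in the circuit.

**Lemma 1.** Among $\ell$ consecutive fermionic modes, moving a chosen half to the front, while preserving the order within each half, costs at most $3\ell/2$ CNOTs. Reversing the $\ell$ modes costs at most $2\ell$ CNOTs.

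*Proof.* A permutation of modes permutes the occupations $x_j$ and contributes a sign for each inverted pair of occupied modes.

In the first case the sign is $(-1)^{\sum x_ix_j}$, summed over unchosen $i$ and chosen $j>i$. Compute the prefix parities of the unchosen qubits with a CNOT ladder. Apply a controlled-$Z$ between each chosen qubit and the last unchosen qubit before it, if there is one. Then undo the ladder. Each of the three stages uses at most $\ell/2$ CNOTs.

For a reversal with $w$ occupied modes, the sign is $(-1)^{w(w-1)/2}=i^w\,i^{-(w\bmod2)}$. The first factor is a product of one-qubit gates. The second requires computing and uncomputing one parity. ∎

**Lemma 2.** Let $\ell$ be a power of two. Any evolution generated by the three uniform ring sums on $\ell$ consecutive modes, with arbitrary time dependence, costs at most $5\ell\log\ell+6\ell$ CNOTs.

*Proof.* The ring sums are quadratic and translation invariant, so they couple momentum $k\in\mathbb Z_\ell$ only to $\pm k$. In the Fourier basis the evolution is therefore a product of $\ell/2$ Gaussian gates, on the pairs $\{k,-k\}$ and $\{0,\ell/2\}$. Once each pair is adjacent, these gates cost $\ell$ CNOTs by (F2).

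The radix-two Fourier transform has $\log\ell$ stages. Each applies two-mode gates to positions differing in one bit, starting with the highest bit. As in Pease's arrangement [11], interleave the two halves of the register before each stage. This rotates the position bits so that the required gates act on adjacent modes. Interleaving is the inverse of a move in Lemma 1, so a stage costs at most $3\ell/2+\ell$ CNOTs.

The output is in bit-reversed order, with momenta $0$ and $\ell/2$ in positions 0 and 1. Negating $k$ flips exactly the bits above its lowest set bit. Hence the other pairs occupy mirror positions in the blocks $[2^p,2^{p+1})$, $p\ge1$. In each block, reverse the second half and interleave the halves. This makes all pairs adjacent with at most $5\ell/2$ CNOTs in total.

Including the inverse change of basis, the cost is at most $2(\tfrac52\ell\log\ell+\tfrac52\ell)+\ell$. ∎

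### 2.3. Generalized Workflow

A correction over a short interval can be computed on a small ring.

**Lemma 3.** If $|I|\le\tau$ and $S$ contains every site within distance $\tau-1$ of an endpoint, then $B_S(I)=B(I)$.

*Proof.* By (4), it suffices to compare the images of an endpoint Majorana under at most $\tau-1$ conjugations by ring steps. Each conjugation maps a Majorana to a linear combination of Majoranas on the same site and its two neighbours. Before any of these conjugations, the support is therefore within distance $\tau-2$ of an endpoint. Such sites have the same neighbours in $S$ as in the full ring. By induction, the images agree. ∎

*Proof of Theorem 1.* Let $n_0$ be the least power of two with $n_0\ge2d$. If $n_0>n$, the original circuit already has $O(dm)$ gates. Otherwise put $n_r=2^rn_0$, and define $L$ by $n_L=n$.

At most $2^{r+1}d\le n_r$ sites lie within distance $2^r-1$ of an endpoint. Working downward from the full ring, we can therefore choose
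$$S_0\subset S_1\subset\dots\subset S_L,\qquad |S_r|=n_r,$$
so that each $S_r$ contains those sites.

For $r\ge1$ and $|I|\le2^r$, let $I_1$ be the first $\min\{|I|,2^{r-1}\}$ steps and $I_2$ the rest. Equation (5) and Lemma 3 give the exact identity
$$B_{S_r}(I)=V_{S_r}(I_1)^\dagger\,B_{S_{r-1}}(I_2)\,V_{S_r}(I_1)\,B_{S_{r-1}}(I_1).\tag{6}$$
Each recursive call halves both the duration and the number of modes. The compiler proceeds as follows.

1. Divide the steps into blocks of length $2^L$, with the last possibly shorter. For each block $I$, apply $B_{S_L}(I)$ and then $V(I)$. This gives (3).
2. At level $r\ge1$, the first $n_r$ qubits hold the modes of $S_r$ in increasing order. Apply (6), using Lemma 2 for the ring evolutions. Before each nonempty recursive call, move $S_{r-1}$ to the front by Lemma 1. Undo the move afterwards.
3. At level 0, the correction is a single $D_t$. The gate on $(n,1)$ is a rotation about a Pauli string of weight $n_0$, which costs $2(n_0-1)$ CNOTs. Every other marked bond joins adjacent modes, so (F1) applies. The total is $O(d)$.

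Excluding its subcalls, a call at level $r\ge1$ uses two ring evolutions and four moves. These cost at most
$$n_r(10\log n_r+18)\tag{7}$$
CNOTs. There are $\lceil m/2^r\rceil$ calls at level $r$. Including the evolutions in item 1, the total is
$$\sum_{r=0}^L\Big(\frac m{2^r}+1\Big)O(n_r\log n)=O(dm\log^2n+n\log n).$$
After merging consecutive one-qubit gates, their number has the same order.

If $N=2^\nu$ and $s=0$, then $d=1$ and $n_0=2$. A block has $N/2$ steps, and its level-0 calls cost $N$ CNOTs in total. By (7) and Lemma 2, the block costs at most
$$N\Big[1+\sum_{p=2}^{\nu}(10p+18)+5\nu+6\Big]\le N(5\nu^2+28\nu).$$

It remains to compute the gates. Conjugation by $V_S(I)$ acts on the pairs $(\gamma_{2j-1},\gamma_{2j})$ as a cyclic convolution. Its symbol is a $2\times2$ matrix of Laurent polynomials of degree at most $|I|$, independent of $S$. The symbol of an interval is the product of those of its two parts, which we compute by fast polynomial multiplication. Its values at the $n_r$-th roots of unity determine the pair gates of Lemma 2 up to phases. This takes $O(n_r\log n_r)$ operations per call, so the same sum bounds the classical cost. ∎

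### 2.4. Continuous-Time Functionality

Lemma 2 holds in continuous time, so no Trotter approximation is needed. Only Lemma 3 becomes approximate.

*Proof of Theorem 2.* Write the padded Hamiltonian as the ring Hamiltonian plus $W(t)$, where $W$ cancels the cuts and adds the impurities. It is a sum of $O(d)$ monomials in endpoint Majoranas, each of degree at most four and with bounded coefficient.

For a time interval $I$, let $V_S(I)$ be the ring evolution and $U_S(I)$ the evolution with $W$ added. Then $B_S(I)=V_S(I)^\dagger U_S(I)$ satisfies (5) and is generated by $V_S^\dagger WV_S$.

Let $\tau\ge|I|$ be an integer, and let $S$ contain all sites within distance $12\tau$ of an endpoint. We claim that
$$\|B_S(I)-B(I)\|=O\big(d\,|I|\,2^{-12\tau}\big).\tag{8}$$
The coefficients of an evolved Majorana obey a linear equation. Its generator consists of on-site rotations from the field and a hopping matrix of norm at most 2. Expand in a Dyson series in the hopping matrix. For an endpoint Majorana, the terms of order $q\le12\tau$ agree on the two rings, as in Lemma 3. For $q>12\tau$, each term has norm at most
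$$(2\tau)^q/q!\le(2e\tau/q)^q\le2^{-q}.$$
A real combination of Majoranas has operator norm equal to the Euclidean norm of its coefficients. The two evolved Majoranas thus differ by at most $2\cdot2^{-12\tau}$. Replacing the factors in each monomial one at a time shows that the two generators differ by $O(d2^{-12\tau})$. Integrating over $I$ proves (8).

Now take $\tau_0=\lceil\log(CdT/\varepsilon)\rceil$ for a large constant $C$, and put $\tau_r=2^r\tau_0$. Let $n_0$ be the least power of two with $n_0\ge26d\tau_0$. If $n_0\ge n$, then $N=O(d\tau_0)$, and (F2) or (F3) applied to the whole chain proves the theorem.

Otherwise choose nested rings of sizes $n_r=2^rn_0$, with $S_r$ containing all sites within distance $12\tau_r$ of an endpoint. Run the workflow of Section 2.3, with intervals of length at most $\tau_r$ at level $r$.

The replacement of $B_{S_r}(I_i)$ by $B_{S_{r-1}}(I_i)$ in (6) is now approximate. By (8), both are within $O(d|I_i|2^{-12\tau_{r-1}})$ of $B(I_i)$. Errors in unitary factors add, and the intervals at each level have total length $T$. The total error is therefore
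$$O\Big(dT\sum_r2^{-12\tau_r}\Big),$$
which is at most $\varepsilon/2$ for large $C$. The ring evolutions and moves cost
$$\sum_r\lceil T/\tau_r\rceil\,O(n_r\log n)=O(dT\log^2n+n\log n).$$

There remain $\lceil T/\tau_0\rceil$ corrections at level 0. In case (a), each is Gaussian on $n_0=O(\Lambda)$ modes. By (F2), together they cost $O(T\Lambda+\Lambda^2)$ gates.

In case (b), write each as $V_{S_0}^\dagger U_{S_0}$ and use Lemma 2 for the first factor. Since $W$ cancels the bond $(n,1)$, the second factor evolves an open nearest-neighbour chain of $O(d\tau_0)$ qubits. Apply (F3) with error $\varepsilon/(2\lceil T/\tau_0\rceil)$. The combined cost is $O(dT\operatorname{polylog}(NT/\varepsilon))$. ∎

## 3. Illustrative Examples

The figures below are evaluations of the proved bounds. We report no implementation or device runs.

### 3.1. Driven Ising chain

Take $m=N/2$ steps of the TFIM with an arbitrary pulse. The standard Trotter circuit has $2(N-1)m=N(N-1)$ CNOTs, the same number as the compressed circuit of [3].

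| $N$ | CNOTs per spin, Trotter or [3] | CNOTs per spin, Theorem 1 |
|---|---|---|
| $2^{10}$ | 1,023 | at most 780 |
| $2^{12}$ | 4,095 | at most 1,056 |
| $2^{16}$ | 65,535 | at most 1,728 |

The classical compilation cost is $O(N\log^2N)$, compared with $O(N^3)$ in [3].

### 3.2. XX domain wall with an interacting bond

Add a $ZZ$ coupling to the central bond of the XX domain-wall quench considered in [1]. The evolution is no longer Gaussian, so the compression theorem of [3] does not apply. One XX Trotter step is two steps in our convention. Theorem 1 with $s=1$ reproduces $m$ Trotter steps exactly with $O(N\log N+m\log^2N)$ gates, in place of $\Theta(Nm)$.

### 3.3. Continuous pulses

Fix $\varepsilon=N^{-p}$ with a constant $p\ge14$. Let $G(N,T)$ be the worst-case CNOT count for TFIM drives of duration at most $T$. Theorems 2(a) and 3(b), together with (F2), give
$$c\,(N+\min\{T,N^2\})\le G(N,T)\le C\min\{N\log N+T\log^2N,\ N^2\}$$
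for positive constants $c$ and $C$. Earlier bounds reach order $N^2$ at $T\approx N$. The true cost reaches that order only at $T\approx N^2$, up to logarithmic factors.

## 4. Impact

The results have three main consequences.

1. The gate count for the driven open TFIM improves asymptotically throughout the range $\log^2N\ll m\ll N^2/\log^2N$. Combined with [3], it is within $O(\log^2N)$ of optimal for every $m$.
2. Up to logarithms, the cost per unit time depends on the number of ends and impurities, and the length of the chain enters only additively.
3. The circuits act correctly on every input state, so they can serve as subroutines in computations that have no free-fermion description.

There are also limits. The circuits need long-range gates, and we claim no improvement in depth or on nearest-neighbour hardware. With the present constants, the advantage in Section 3.1 begins near a thousand spins. A Heisenberg chain that interacts on every bond has $s=N-1$ and gains nothing. The lower bound in $T$ is proved only at inverse-polynomial error.

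## 5. Conclusions

An open driven Ising or XY chain can be simulated as a uniform ring together with a boundary correction, and that correction can be built from evolutions on smaller and smaller rings. The gate count is nearly linear in $N+T$, and stays so with a fixed number of interacting impurities. For the TFIM it is nearly optimal up to $T\approx N^2$, where fixed-depth compression takes over. Closing the remaining logarithmic gap is an open problem.

## Appendix: Proof of Theorem 3

Part (a) follows the dimension-counting method of [10,12], and part (b) is a packing argument. Both require that a single uniform field can steer the chain in many independent directions, which we prove first.

Put $\chi_p=i^p\gamma_p$ and write $U^\dagger\chi_pU=\sum_qM_{pq}\chi_q$. By (2), the Heisenberg equation is
$$\dot M=-2iA(h(t))M,\qquad A(h)=hP+Q.$$
Here $P$ and $Q$ are real symmetric $2N\times2N$ matrices. The matrix $P$ swaps coordinates $2j-1$ and $2j$. The matrix $Q$ swaps $2j$ and $2j+1$, and annihilates the first and last coordinates.

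### A.1. Separated transition frequencies

**Lemma 4.** Let $N$ be large and $N^{-2}\le\delta\le N^{-1}$. There are $h_0\in[2,2.02]$ and $K=\Theta(1/\delta)$ pairs $(a_l,b_l)$ of normalized eigenvectors of $A(h_0)$ such that:

- the eigenvalue differences $\omega_l=\lambda_{a_l}-\lambda_{b_l}$ lie in $[\delta,1]$ and are pairwise at least $\delta$ apart;
- the matrix elements satisfy $|P_{a_lb_l}|=\Omega(1/N)$.

In particular, $K\le1/\delta$.

*Proof.* We write $\asymp$ for equality up to absolute constant factors.

*Eigenvectors.* For $0<k<\pi$, write $h+e^{ik}=\lambda e^{i\beta}$ with $\lambda>0$ and $0<\beta<\pi/2$. Substitution shows that
$$\psi(2j-1)=\sin(jk-\beta),\qquad\psi(2j)=\sin jk$$
is an eigenvector with eigenvalue $\lambda$ whenever
$$f(\lambda,h):=\frac{(N+1)k-\beta}{\pi}$$
is an integer $a$. Its end values are $\psi(1)=h\sin k/\lambda$ and $\psi(2N)=(-1)^{a+1}\psi(1)$. Its squared norm is at most $2N$.

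Restrict to the rectangle $1.5\le\lambda\le2.5$, $2\le h\le2.02$. There $\cos k=(\lambda^2-h^2-1)/(2h)$ stays away from $\pm1$. Hence $k$ and $\beta$ are smooth, and $-\partial_\lambda f\asymp N$.

The eigenvalue curves satisfy $\lambda_a'(h)=g(\lambda_a,h)$, where $g=-\partial_hf/\partial_\lambda f$. As $N\to\infty$, the function $g$ converges uniformly, with two derivatives, to
$$g_\infty=-\frac{\partial_hk}{\partial_\lambda k}=\frac{\lambda^2+h^2-1}{2h\lambda},\qquad\text{for which}\qquad\partial_\lambda^2g_\infty=\frac{h^2-1}{h\lambda^3}>0.$$
Thus $|g|\le2$ and $\partial_\lambda^2g\asymp1$ for large $N$.

Let $\mathcal I$ be the set of even $a$ with $\lambda_a(2)\in[1.9,2.1]$. Then $|\mathcal I|\asymp N$. For $a,b\in\mathcal I$ and all $h\in[2,2.02]$,
$$\lambda_a\in[1.86,2.14],\qquad|\lambda_a-\lambda_b|\asymp|a-b|/N.$$

*Matrix elements.* Let $E$ project onto the first and last coordinates. We have $P^2=1$ and $(A-hP)^2=Q^2=1-E$. Taking the entry between distinct normalized eigenvectors $a,b\in\mathcal I$ gives
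$$h(\lambda_a+\lambda_b)P_{ab}=E_{ab}=2\psi_a(1)\psi_b(1)=\Omega(1/N).$$

*Near coincidences.* Let $R(h)$ count the quadruples in $\mathcal I^4$ with $|\lambda_a+\lambda_b-\lambda_c-\lambda_e|\le\delta$. We bound its integral over $h$.

Fix $a,b,c$ and put $\mu=\lambda_a+\lambda_b-\lambda_c$, which lies in $[1.5,2.5]$. Since $\delta\le1/N$, there are $O(1)$ possible values of $e$. There are none unless $F(h)=f(\mu(h),h)$ is within $O(N\delta)$ of an integer.

Triples with $c\in\{a,b\}$ contribute $O(N^2)$ in total. For the others,
$$F'=\partial_\lambda f(\mu,h)\,\big[g(\lambda_a,h)+g(\lambda_b,h)-g(\lambda_c,h)-g(\mu,h)\big].$$
The bracket equals
$$-\int_0^{\lambda_a-\lambda_c}\!\int_0^{\lambda_b-\lambda_c}\partial_\lambda^2g(\lambda_c+x+y,h)\,dy\,dx.$$
So $F$ is monotone, with $|F'|\asymp\rho:=|a-c|\,|b-c|/N$. It passes near $O(1+\rho)$ integers and stays near each on a set of $h$ of length $O(N\delta/\rho)$. Summing over triples,
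$$\int_2^{2.02}R\,dh=O(N^2)+\sum_{a,b\ne c}O\Big(N\delta+\frac{N^2\delta}{|a-c|\,|b-c|}\Big)=O(N^2+N^4\delta+N^3\delta\log^2N).$$
As $\delta\ge N^{-2}$, some $h_0$ has $R(h_0)=O(N^4\delta)$.

Sort the $\Theta(N^2)$ positive differences $\lambda_a-\lambda_b$ at $h_0$ into bins $[p\delta,(p+1)\delta)$. The sum of the squared occupancies is at most $R(h_0)$. By Cauchy–Schwarz, $\Omega(1/\delta)$ bins are occupied. Discard bin 0, keep the larger parity class of the remaining occupied bins, and choose one difference from each. ∎

### A.2. Exact circuits

A circuit with $G$ CNOTs involves at most $2G$ relevant extra qubits. After merging, it has at most $N+4G$ one-qubit gates. For each of the finitely many layouts, its channel $\Phi$ depends smoothly on $3(N+4G)$ parameters. So does the matrix with entries $2^{-N}\operatorname{tr}[\chi_q^\dagger\Phi^*(\chi_p)]$, where $\Phi^*$ is the adjoint channel. This matrix equals $M$ when the circuit is exact.

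For the Trotter circuit, $M=\prod_te^{-2i\phi_tP}e^{-2i\theta Q}$. Apply Lemma 4 with $\delta=N^{-2}$, and put $\kappa=\min\{m,K\}$. At $\phi_t=h_0\theta$ all steps have the same matrix $M_1$, and
$$M^{-1}\partial_{\phi_t}M=-2i\,\mathcal L^tP,\qquad\mathcal LX=M_1^{-1}XM_1.$$

As $\theta\to0$, the operator $(\mathcal L-1)/(2i\theta)$ tends to $\operatorname{ad}_A=[A(h_0),\,\cdot\,]$. The $(a_l,b_l)$ entry of $\operatorname{ad}_A^{\,p}P$ is $\omega_l^pP_{a_lb_l}$. By the Vandermonde determinant, these matrices are independent for $0\le p<\kappa$. For small $\theta\neq0$, the matrices $(\mathcal L-1)^pP$ are then independent, and so are $\mathcal LP,\dots,\mathcal L^\kappa P$.

The analytic map $(\theta,\phi)\mapsto M$ thus has rank at least $\kappa$ at one point, and hence almost everywhere. Near any such point, some $\kappa$ real coordinates of $M$ form a submersion to $\mathbb R^\kappa$. If $3(N+4G)<\kappa$, circuits with $G$ CNOTs reach only a null set in these coordinates, and its preimage is null. Therefore $3(N+4G)\ge\kappa$ for almost all angles.

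If no CNOT touches spin $j$, then $\Phi^*(Z_j)$ acts on that spin alone. At $\phi=0$, however,
$$U^\dagger Z_jU=Z_j\exp\big[2im\theta X_j(X_{j-1}+X_{j+1})\big],\tag{9}$$
with missing neighbours omitted. For small $\theta\ne0$ this fails to commute with a neighbouring $Z$. By analyticity, the same holds for almost all angles. Hence $G\ge N/2$ almost everywhere.

Together these bounds give $G\ge\max\{N/2,\kappa/18\}$, which proves (a). ∎

### A.3. Approximate circuits

Suppose that $G$ CNOTs suffice for every admissible drive. First take $h=0$ for time $\pi/4$. By (9) with $m\theta=\pi/4$, each $Z_j$ evolves to a Pauli string acting nontrivially on a neighbour. This string is at distance at least 1 from every operator on spin $j$ alone, so $G\ge N/2$. That settles $T\le2\pi N$.

For larger $T$, set $T_0=\min\{T,2\pi N^2\}$ and apply Lemma 4 with $\delta=2\pi/T_0$. Consider the $N^K$ drives on $[0,T_0]$ given by
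$$h=h_0+u_z,\qquad u_z(t)=\sum_{l=1}^Kz_l\cos(2\omega_lt),\qquad z\in N^{-12}\{1,\dots,N\}^K.$$
They are admissible, and $\int|u_z|\,dt=O(N^{-7})$. With $A=A(h_0)$, the Dyson series gives, in operator norm,
$$e^{2iAT_0}M_z=1-2i\int_0^{T_0}u_z(t)\,e^{2iAt}Pe^{-2iAt}\,dt+O(N^{-14}).\tag{10}$$

We use the Montgomery–Vaughan inequality [13]: if real frequencies $\xi_l$ are pairwise at least $\Delta$ apart, then
$$\int_0^{T_0}\Big|\sum_lc_le^{i\xi_lt}\Big|^2dt\ge\Big(T_0-\frac{2\pi}\Delta\Big)\sum_l|c_l|^2.$$
Apply it to the frequencies $\pm2\omega_l$, with $\Delta=2\delta$. For $y=z-z'\ne0$, this and Cauchy–Schwarz give
$$\frac{T_0}4\|y\|_2^2\le\int_0^{T_0}u_y^2\,dt\le\sqrt K\,\|y\|_2\max_l\Big|\int_0^{T_0}u_y\,e^{2i\omega_lt}dt\Big|.$$
Since $T_0\ge2\pi K$, the maximum is at least $\|y\|_2\ge N^{-12}$. Taking the corresponding $(a_l,b_l)$ entry of (10) yields
$$\|M_z-M_{z'}\|=\Omega(N^{-13}).$$

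In the basis $\gamma_p$ these matrices are real. Their distance is therefore attained on a real unit combination of Majoranas, which is an observable of norm 1. So the $N^K$ target channels are pairwise $\Omega(N^{-13})$ apart in diamond norm.

We may assume $G\le N^2$. Round every one-qubit gate of each approximating circuit to a fixed net of mesh $N^{-17}$ and size $N^{O(1)}$. This changes each channel by $O(N^{-15})$. For large $N$, distinct drives still have distinct rounded circuits. Counting layouts and net points, there are only $N^{O(N+G)}$ such circuits. Hence $N+G=\Omega(K)=\Omega(T_0)$. Together with $G\ge N/2$, this proves (b). ∎
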